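\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ulim}{ulim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\adj}{adj}
\newcommand{\n}{\mathfrak n}
\newcommand{\ba}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\sO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
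\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\title{Ultra-test ideals via a Brian\c{c}on--Skoda argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamaguchi's theorem that divisorial ultra-test ideals equal adjoint ideals when the anti-log-canonical algebra is finitely generated. The harder inclusion is deduced from a single equation of integral dependence, without big Cohen--Macaulay algebras or a reduction to the quasi-Gorenstein case.
\end{abstract}
\maketitle

\section{Introduction}

Many good properties of singularities pass from a ring to its pure subrings, for instance to its direct summands. Schoutens \cite{Sch05} established this for log terminal singularities when both rings are $\Q$-Gorenstein, and Zhuang \cite{Zhu24} for singularities of klt type in general.

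Schoutens' method brings the Frobenius morphism to characteristic zero. A local ring $R$ essentially of finite type over $\C$ embeds in an ultraproduct $R_\infty$ of rings $R_p$ of characteristic $p$, and each choice of Frobenius iterates on the $R_p$ gives an \emph{ultra-Frobenius} $R\to R_\infty$. Yamaguchi \cite{Yam23} used these maps to define ultra-test ideals, which he identified with multiplier ideals for $\Q$-Gorenstein rings. In \cite{Yam25} he obtained the following extension and applied it to pure morphisms.

\begin{thm}[{\cite[Theorem 1.1]{Yam25}; Theorem \ref{main} below}]
Let $R$ be a normal local domain essentially of finite type over $\C$, and let $D$ be zero or a prime divisor on $\Spec R$. Let $f\in R$ be a nonzero element not vanishing along $D$, and let $t\in\Q_{>0}$. If the $R$-algebra $\mathscr R=\bigoplus_{i\ge0}R(-i(K_R+D))$ is finitely generated, then
\[
\tau^{\mathrm u}_D(R,D,f^t)=\adj_D(R,D,f^t).
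\]
\end{thm}

The difficult inclusion is $\tau^{\mathrm u}_D\subseteq\adj_D$, which requires tight closure relations with bounds that are uniform in $p$ and in the Frobenius exponent. In \cite{Yam25} the problem is first moved to $\mathscr R$, using its canonical module and graded local cohomology \cite{GHNV90,Wat94}. It is solved there with the big Cohen--Macaulay description of adjoint ideals \cite[Theorem 5.7]{TY24}, the equality of divisorial plus closure and tight closure, and injectivity results for local cohomology of ultraproducts \cite{Yam24}. A further comparison with test ideals modulo $p$ brings the answer back to $R$.

Our purpose is to give a proof that needs none of these steps. Suppose that a divisorial valuation $v$ shows that $a\notin\adj_D(R,D,f^t)$, and let $A$ be the local ring of $\Proj\mathscr R$ at the center of $v$. Duality on one blowup of $A$ produces a \v Cech class $\eta=[y/(x_1\cdots x_d)]$ with $a\eta\ne0$, together with an equation of integral dependence involving $y$ and the $x_i$. Iterating this equation and applying the pigeonhole principle puts $\eta$ in the ultra-tight closure of zero. The bounds are uniform because the same equation serves for all $p$ and all exponents. For the easier inclusion we follow the outline of \cite{Yam25}, with two changes. Takagi's comparison theorem for log $\Q$-Gorenstein pairs \cite{Tak08} replaces its extension \cite[Theorem 7.3]{TY24}, and the flatness of $R\to R_\infty$ replaces local cohomology.

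The ingredients have classical sources. The description of local cohomology classes by integral closure is due to Lipman and Teissier \cite{LT81}, and Smith \cite{Smi97} related such classes to tight closure. The pigeonhole argument is Hochster and Huneke's proof of the Brian\c con--Skoda theorem \cite[Theorem 5.4]{HH90}, which Schoutens \cite{Sch03} adapted to ultraproducts. The choice of a general boundary comes from de Fernex and Hacon \cite{dFH09}. The small modification $\Proj\mathscr R$ is used for related purposes in \cite{CEMS18,Zhu24}.

\section{Preliminaries}

Let $R$ be a normal local domain essentially of finite type over $\C$, with fraction field $\K$, and let $D$ be zero or a prime divisor on $\Spec R$. Put $R^{\circ,D}=R\setminus R(-D)$ if $D\ne0$, and $R^{\circ,D}=R\setminus\{0\}$ otherwise. Fix $f\in R^{\circ,D}$ and $t\in\Q_{>0}$.

\subsection{Adjoint ideals}
All canonical divisors on normal models of $\K$ are taken to be the divisors of one rational differential form of top degree. A \emph{divisorial valuation} $v$ over $R$ is the order of vanishing along a prime divisor on a normal scheme $Y$ that is birational and of finite type over $\Spec R$. We write $\kappa(v)$ for the coefficient of this divisor in $K_Y$.

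\begin{defn}[{cf.\ \cite{dFH09,Tak08,Yam25}}]
Call an effective $\Q$-divisor $\Delta$ \emph{admissible} if $D$ is not one of its components and $K_R+D+\Delta$ is $\Q$-Cartier. For such $\Delta$, the ideal $\adj_D(R,D+\Delta,f^t)$ consists of the $a\in R$ such that
\begin{equation}\label{eq:adj}
v(a)+\kappa(v)+1>v(K_R+D+\Delta)+t\,v(f)
\end{equation}
for all divisorial valuations $v\ne\ord_D$ over $R$. (No valuation is excluded if $D=0$.) The \emph{adjoint ideal} $\adj_D(R,D,f^t)$ is the sum of these ideals over all admissible $\Delta$.
\end{defn}

This is the usual definition written in terms of valuations. It suffices to check \eqref{eq:adj} for the prime divisors on one log resolution of $(\Spec R,D+\Delta,f)$.

\subsection{Divisorial test ideals}
We use one result about test ideals, and only in Proposition \ref{easy}.

\begin{thm}[{\cite[Theorem 5.3 and Lemma 3.5]{Tak08}}]\label{takagi}
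Let $\Delta$ be admissible with $\lfloor\Delta\rfloor=0$, and let $a\in\adj_D(R,D+\Delta,f^t)$. Spread these data out to a normal affine variety $X$, and choose a model over a finitely generated $\Z$-algebra $\Lambda\subseteq\C$. The following holds for all closed points $\mu$ of a dense open subset of $\Spec\Lambda$. If $S$ is a local ring of $X_\mu$, of characteristic $p$, and $c\in S^{\circ,D_\mu}$, then $a_\mu$ is a finite sum of elements
\[
\phi\bigl(F^e_*(cf_\mu^{\lceil tp^e\rceil})\bigr),\qquad e\ge0,\quad \phi\in\Hom_S\bigl(F^e_*S((p^e-1)D_\mu),S\bigr).
\]
\end{thm}

The first cited result puts $a_\mu$ in the divisorial test ideal of $(S,D_\mu+\Delta_\mu,f_\mu^t)$; see also \cite[Theorem 2.3]{Tak13}. The second gives such a sum with maps defined on $F^e_*S((p^e-1)D_\mu+\lceil p^e\Delta_\mu\rceil)$, and we restrict these maps.

\subsection{Ultraproducts}
Our references are \cite{Sch03} and \cite[Section 3]{Yam23}. Fix a non-principal ultrafilter on the set of primes and an isomorphism $\ulim_p\Fp\cong\C$. ``Almost all $p$'' refers to this ultrafilter. Let $(R_p)$ be an approximation of $R$ and $R_\infty=\ulim_pR_p$. Almost all $R_p$ are normal local domains, the map $R\to R_\infty$ is faithfully flat, and $\bb R_\infty=\ulim_p\bb_p$ for every ideal $\bb\subseteq R$.

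The field $\K$ embeds in $\K_\infty=\ulim_p\Frac R_p$, so each $z\in\K$ has an approximation $(z_p)$. For a finitely generated $R$-submodule $V\subseteq\K$, let $V_p$ be the $R_p$-span of approximations of its generators. Any finite list of equations in $\K$ and memberships in such modules remains true for almost all $p$. In particular, if $z\in R(nD)$ with $n\ge0$, then $zR(-D)^n\subseteq R$, and so $z_p\in R_p(nD_p)$ for almost all $p$.

Let $\epsilon=\ulim_pe_p\in{}^*\N=\ulim_p\N$ and $\pi^\epsilon=\ulim_pp^{e_p}$. We write $F^\epsilon_*\K_\infty$ for $\K_\infty$ with the $\K$-vector space structure $z\cdot F^\epsilon_*w=F^\epsilon_*(z^{\pi^\epsilon}w)$. Powers and roundings are taken componentwise. This vector space contains the $R$-module
\[
B_\epsilon:=F^\epsilon_*R_\infty((\pi^\epsilon-1)D)=F^\epsilon_*\ulim_pR_p((p^{e_p}-1)D_p).
\]

\begin{rem}\label{transfer}
Fix $c\in R^{\circ,D}$. The conclusion of Theorem \ref{takagi} holds for $R_p,D_p,f_p,a_p,c_p$ for almost all $p$. To see this, include $c$ in the model. The inclusion $\Lambda\subseteq\C$ is induced by homomorphisms $\Lambda\to\Fp$, whose kernels $\mu_p$ lie in any given dense open set for almost all $p$. The ring $R_p$ is a local ring of $X_{\mu_p}\otimes\Fp$. The maps $\phi$ extend to it, because $F^e_*$ commutes with localization and with algebraic extension of a perfect ground field.
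\end{rem}

\section{Main theorem}

\begin{setting}\label{setting}
Keep the notation of Section 2. Choose $K_R$ so that $L:=K_R+D$ is effective and $D$ is not a component of $L$. Assume that $\bigoplus_{i\ge0}R(-iL)$ is finitely generated. Fix an integer $m\ge2$, divisible enough that $mt\in\Z$ and that the ideal $\ba:=R(-mL)$ satisfies $\ba^n=R(-nmL)$ for all $n\ge1$.
\end{setting}

\begin{defn}[{\cite[Definition 3.2]{Yam25}}]
For an $R$-module $M$, let $0^{*\mathrm u}_M$ be the set of $\eta\in M$ for which some $c\in R^{\circ,D}$ satisfies
\[
\eta\otimes F^\epsilon_*(cf^{\lceil t\pi^\epsilon\rceil})=0\quad\text{in }M\otimes_RB_\epsilon\quad\text{for all }\epsilon\in{}^*\N.
\]
With $E$ the injective hull of the residue field of $R$, the \emph{divisorial ultra-test ideal} is $\tau^{\mathrm u}_D(R,D,f^t)=\Ann_R0^{*\mathrm u}_E$.
\end{defn}

\begin{lem}[{cf.\ \cite{dFH09}}]\label{boundary}
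In Setting \ref{setting}, an element $a\in R$ lies in $\adj_D(R,D,f^t)$ if and only if
\[
v(a)+\kappa(v)+1>v(\ba)/m+t\,v(f)
\]
for all divisorial valuations $v\ne\ord_D$ over $R$. Moreover, $\adj_D(R,D,f^t)=\adj_D(R,D+\Delta,f^t)$ for some admissible $\Delta$ with $\lfloor\Delta\rfloor=0$.
\end{lem}

\begin{proof}
Let $J$ be the ideal defined by these inequalities. If $\Delta'$ is admissible, write $nm(L+\Delta')=\Div(g')$ with $n\ge1$. Then $g'\in\ba^n$, so $v(L+\Delta')\ge v(\ba)/m$ for all $v$. Hence $\adj_D(R,D,f^t)\subseteq J$.

Take a log resolution $\rho\colon Y\to\Spec R$ of $D$, $f$ and $\ba$, with $\ba\sO_Y=\sO_Y(-G)$. Let $g$ be a general $\C$-linear combination of generators of $\ba$. By Bertini's theorem, $\Div_Y(g)=G+\Theta$, where $\Theta$ is smooth and transverse to the normal crossing divisor of the resolution, with which it shares no component. Thus $\Delta=\frac1m\rho_*\Theta=\frac1m\Div(g)-L$ is admissible, $\lfloor\Delta\rfloor=0$, and $\rho$ is also a log resolution for $\Delta$. Along a component of $\Theta$, the inequality \eqref{eq:adj} reads $v(a)+1>1/m$, which always holds. Along every other prime divisor of $Y$ we have $v(L+\Delta)=v(\ba)/m$. Hence $J\subseteq\adj_D(R,D+\Delta,f^t)\subseteq\adj_D(R,D,f^t)$.
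\end{proof}

\begin{prop}\label{easy}
In Setting \ref{setting}, $\adj_D(R,D,f^t)\subseteq\tau^{\mathrm u}_D(R,D,f^t)$.
\end{prop}

\begin{proof}
Let $a\in\adj_D(R,D,f^t)$ and $\eta\in0^{*\mathrm u}_E$, with $c$ as in the definition. Suppose that $a\notin\bb:=\Ann_R\eta$. By faithful flatness, $a_p\notin\bb_p$ for almost all $p$. By Lemma \ref{boundary} and Remark \ref{transfer}, for almost all $p$ there are $e_p$ and an $R_p$-linear map $\phi_p\colon F^{e_p}_*R_p((p^{e_p}-1)D_p)\to R_p$ sending $F^{e_p}_*(c_pf_p^{\lceil tp^{e_p}\rceil})$ outside $\bb_p$. Their ultraproduct is an $R$-linear map $\phi\colon B_\epsilon\to R_\infty$ with
\[
b:=\phi\bigl(F^\epsilon_*(cf^{\lceil t\pi^\epsilon\rceil})\bigr)\notin\bb R_\infty.
\]
The choice of $c$ gives $\eta\otimes b=0$ in $E\otimes_RR_\infty$. This is a contradiction, since $R_\infty/\bb R_\infty\cong R\eta\otimes_RR_\infty$ injects into $E\otimes_RR_\infty$ by flatness.
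\end{proof}

The reverse inclusion rests on two lemmas. The first adapts an argument of \cite{LT81} and takes place entirely in characteristic zero.

\begin{lem}\label{class}
Let $(A,\n)$ be a normal local domain of dimension $d\ge1$, essentially of finite type over $\C$, and put $\omega_A=A(K_A)$. Let $v$ be a divisorial valuation centered at $\n$. Let $m\ge1$, and let $a,h\in A$ be nonzero elements with
\[
\Div(h)\ge mK_A\qquad\text{and}\qquad v(a)+\kappa(v)+1\le v(h)/m.
\]
Then there are a system of parameters $x_1,\dots,x_d$ and an element $y\in\omega_A$ such that $hy^m\in A$ is integral over $(x_1,\dots,x_d)^{dm}$ and
\[
a\Bigl[\frac y{x_1\cdots x_d}\Bigr]\ne0\quad\text{in }H^d_\n(\omega_A).
\]
\end{lem}

\begin{proof}
If $d=1$, then $A$ is the valuation ring of $v$. Take for $y$ a generator of $\omega_A$, so that $v(y)=-\kappa(v)$, and take $x_1$ with $v(x_1)=v(a)+1$. Assume from now on that $d\ge2$.

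The residue field of $v$ has transcendence degree $d-1$ over $A/\n$. Represent a transcendence basis by fractions $b_2/b_1,\dots,b_d/b_1$ with $b_i\in\n$. Let $W$ be the normalized blowup of the $\n$-primary ideal $\{b\in A\mid v(b)\ge v(b_1)\}$. The $b_i/b_1$ are regular at the center of $v$ on $W$, so this center is a prime divisor. Let $I=(x_1,\dots,x_d)$ be a minimal reduction of the ideal. Then $W$ is also the normalized blowup of $I$, and it is covered by the $d$ affine charts $W_i$ on which $x_i$ generates $I\sO_W$. Let $Z$ be the closed fiber and $U=W\setminus Z=\Spec A\setminus\{\n\}$.

Let $G$ be the divisor that agrees with $K_W$ on $U$ and with $\lfloor\Div_W(h)/m\rfloor$ along the components of $Z$. Put
\[
J=\Hom_W(\sO_W(G),\omega_W)=H^0(W,\sO_W(K_W-G))\subseteq H^0(U,\sO_U)=A.
\]
The first hypothesis gives $mG\le\Div_W(h)$, and the second gives $a\notin J$. Since $A$ is normal, $E_A:=H^d_\n(\omega_A)=H^{d-1}(U,\omega_U)$ is an injective hull of $A/\n$. So there is $\eta\in E_A$ with $J\eta=0$ and $a\eta\ne0$. Consider the exact sequence
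\[
H^{d-1}(W,\sO_W(G))\longrightarrow H^{d-1}(U,\omega_U)\xrightarrow{\ \delta\ }H^d_Z(W,\sO_W(G)).
\]
Local duality and Grothendieck duality \cite{Har66} give an isomorphism
\[
H^d_Z(W,\mathcal G)\cong\Hom_A(\Hom_W(\mathcal G,\omega_W),E_A),
\]
natural in the coherent sheaf $\mathcal G$. Hence a class in $H^d_Z(W,\mathcal G)$ vanishes if every map $\mathcal G\to\omega_W$ sends it to zero. The map given by $b\in J$ sends $\delta(\eta)$ to the coboundary of $b\eta=0$. Thus $\delta(\eta)=0$, and $\eta$ lifts to $H^{d-1}(W,\sO_W(G))$.

A \v Cech representative of the lift is a section over $W_1\cap\dots\cap W_d$. This is the nonvanishing locus of the section $x_1\cdots x_d$ of the invertible sheaf $I^d\sO_W$. So the representative has the form $y/(x_1\cdots x_d)^l$ with $l\ge1$ and $y\in H^0(W,I^{dl}\sO_W(G))$. Replacing each $x_i$ by $x_i^l$ changes neither $W$ nor its charts, so we may assume that $l=1$. Restricting to $U$ gives $y\in\omega_A$ and $\eta=[y/(x_1\cdots x_d)]$. Finally, $mG\le\Div_W(h)$ shows that $hy^m$ lies in $H^0(W,I^{dm}\sO_W)$, which is the integral closure of $I^{dm}$.
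\end{proof}

The second lemma is the argument of \cite[Theorem 5.4]{HH90}, with a record of the coefficients that occur.

\begin{lem}\label{BS}
In Setting \ref{setting}, let $A$ be a ring with $R\subseteq A\subseteq\K$. Let $I=(x_1,\dots,x_d)$ be an ideal of $A$ meeting $R^{\circ,D}$, and let $u\in A$ be integral over $I^{dm}$. Then there are $c\in R^{\circ,D}$ and a finitely generated $R$-submodule $V\subseteq A$ such that, for almost all $p$, the membership
\[
c_pu_p^n\in x_{1,p}^qV_p^q+\dots+x_{d,p}^qV_p^q
\]
holds for all integers $n\ge0$ and $q$ with $mn<q\le m(n+1)$. Here $V_p^q$ is the span of the products of $q$ elements of $V_p$.
\end{lem}

\begin{proof}
Write $u^r=\sum_{i=1}^r\alpha_iu^{r-i}$ with $\alpha_i\in I^{dmi}$, and choose $c\in R^{\circ,D}\cap I^{dmr}$. Express each $\alpha_i$ as a form of degree $dmi$ in $x_1,\dots,x_d$ with coefficients in $A$. Likewise express $cu^n$, for $0\le n<r$, as a form of degree $dm(n+1)$. Let $T$ be the $R$-span of $1$, the $x_i$ and all these coefficients, and put $\q=\sum_iTx_i$. Then
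\[
\alpha_i\in\q^{dmi}\quad(1\le i\le r),\qquad cu^n\in\q^{dm(n+1)}\quad(0\le n<r).
\]
These finitely many memberships and the equation for $u$ hold for almost all $p$. Fix such a $p$ and omit it from the notation. The recurrence $cu^n=\sum_i\alpha_icu^{n-i}$ gives $cu^n\in\q^{dm(n+1)}$ for all $n\ge0$. A monomial in $x_1,\dots,x_d$ of degree $dm(n+1)\ge dq$ is divisible by some $x_i^q$. Hence $cu^n\in\sum_ix_i^qT^{2dm(n+1)}$. Since $n+1\le q$ and $1\in T$, we may take $V=T^{2dm}$.
\end{proof}

\begin{thm}\label{main}
In Setting \ref{setting}, $\tau^{\mathrm u}_D(R,D,f^t)=\adj_D(R,D,f^t)$.
\end{thm}

\begin{proof}
Let $a\in R\setminus\adj_D(R,D,f^t)$. By Proposition \ref{easy}, it remains to show that $a\notin\tau^{\mathrm u}_D(R,D,f^t)$. It suffices to find an $R$-module $M$ and $\eta\in0^{*\mathrm u}_M$ with $a\eta\ne0$. Indeed, some $R$-linear map $M\to E$ is nonzero on $a\eta$, and it sends $\eta$ into $0^{*\mathrm u}_E$.

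By Lemma \ref{boundary}, there are a divisorial valuation $v\ne\ord_D$ and an element $g\in\ba$ with $v(g)=v(\ba)$ such that
\[
v(a)+\kappa(v)+1\le v(gf^{mt})/m.
\]
Put $\Theta=\Div(g)-mL\ge0$. Then
\[
R[\ba/g]=\bigcup_{n\ge0}g^{-n}R(-nmL)=\bigcup_{n\ge0}R(n\Theta)=\bigcap_\p R_\p,
\]
where $\p$ runs over the height one primes that are not components of $\Theta$. So this finitely generated $R$-algebra is normal, and $v$ is nonnegative on it. Let $(A,\n)$ be its localization at the center of $v$, and let $d=\dim A$. The localization of a Krull domain at a height one prime belongs to every defining family of discrete valuation rings \cite[Theorem 12.3]{Mat86}. Thus, for each height one prime $P$ of $A$, there is a height one prime $\p$ of $R$ with
\begin{equation}\label{eq:small}
A_P=R_\p\qquad\text{and}\qquad\ord_\p(g)=m\ord_\p(K_R+D).
\end{equation}

In particular, Lemma \ref{class} applies with $h=gf^{mt}$. It gives a parameter ideal $I=(x_1,\dots,x_d)$ and a class
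\[
\eta=\Bigl[\frac y{x_1\cdots x_d}\Bigr]\in M:=H^d_\n(\omega_A)
\]
such that $a\eta\ne0$ and $u:=gf^{mt}y^m$ is integral over $I^{dm}$. Since $v$ is nontrivial and $v\ne\ord_D$, the prime $\n\cap R$ is neither zero nor $R(-D)$. So $\n$, and hence $I$, meets $R^{\circ,D}$. Take $c$ and $V$ from Lemma \ref{BS}. We show that this $c$ puts $\eta$ in $0^{*\mathrm u}_M$.

Fix $\epsilon=\ulim_pe_p$. For each $p$ write $q=p^{e_p}=mn+j$ with $1\le j\le m$; we omit the index $p$ on integers and elements. For almost all $p$ we have $cu^n=\sum_ix_i^qw_i$ with $w_i\in V_p^q$. Therefore
\[
cf^{\lceil tq\rceil}y^q=\sum_{i=1}^dx_i^qz_i,\qquad\text{where }z_i=w_i\,g^{-n}y^jf^{\lceil tq\rceil-tmn}.
\]
Let $\zeta_i=F^\epsilon_*(\ulim_pz_i)$. Put $N=\omega_A\otimes_RB_\epsilon$ and $\xi=y\otimes F^\epsilon_*(cf^{\lceil t\pi^\epsilon\rceil})\in N$. Scalar multiplication defines an $A$-linear map $\iota\colon N\to F^\epsilon_*\K_\infty$, and the last identity says that
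\begin{equation}\label{eq:relation}
\iota(\xi)=x_1\zeta_1+\dots+x_d\zeta_d\quad\text{in }N':=\iota(N)+A\zeta_1+\dots+A\zeta_d.
\end{equation}

\begin{cl}
The map $\iota\colon N\to N'$ is an isomorphism at every height one prime $P$ of $A$.
\end{cl}

\begin{proof}[Proof of Claim]
Let $\p$ be as in \eqref{eq:small}, and let $\theta\in\K$ generate $(\omega_A)_P$. Then $N_P=\theta R_\p\otimes_RB_\epsilon$ maps isomorphically onto $\theta\cdot(B_\epsilon)_\p\subseteq F^\epsilon_*\K_\infty$. We must show that this image contains each $\zeta_i$. By \eqref{eq:small}, there is $s\in R\setminus\p$ with
\[
sV\subseteq R,\qquad sy/\theta\in R,\qquad sg^{-1}\theta^{-m}\in R(mD).
\]
Since $z_i/\theta^q=w_i(g^{-1}\theta^{-m})^n(y/\theta)^jf^{\lceil tq\rceil-tmn}$ and $n+j\le q$, we obtain
\[
s^{2q}z_i/\theta^q\in R_p(mnD_p)\subseteq R_p((q-1)D_p)
\]
for almost all $p$. Hence $\zeta_i\in s^{-2}\theta\cdot B_\epsilon$.
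\end{proof}

By the claim, the kernel and cokernel of $N\to N'$ have support of dimension at most $d-2$. Their local cohomology vanishes in degrees $\ge d-1$, as one sees by writing them as unions of finitely generated submodules. Since $H^d_\n(-)\cong H^d_\n(A)\otimes_A-$, we get
\[
M\otimes_RB_\epsilon\cong H^d_\n(N)\cong H^d_\n(N').
\]
These isomorphisms send $\eta\otimes F^\epsilon_*(cf^{\lceil t\pi^\epsilon\rceil})$ to $[\iota(\xi)/(x_1\cdots x_d)]$, which is zero by \eqref{eq:relation}. As $c$ does not depend on $\epsilon$, we conclude that $\eta\in0^{*\mathrm u}_M$.
\end{proof}

\begin{rem}
Finite generation was used only through the equalities $\ba^n=R(-nmL)$. Rings of strongly $F$-regular type have trivial ultra-test ideal \cite{Sch05,Yam23}. So the theorem without this hypothesis would imply that such rings are of klt type. This is a long-standing problem, recorded as open in \cite[Conjecture 1.1]{AA26}.
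\end{rem}

\end{document}
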